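\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Jensen-Kato type decay estimates]{Jensen-Kato Type Decay Estimates of the Fourth-order Schr\"odinger Operator without Resolvent Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted $L^2$ decay estimates of Feng, Soffer and Yao for $H=(-\Delta)^2+V$ in $\R^d$, $d=3$ and $d\ge5$. A bound for one derivative of a reference resolvent is transferred to $H$ by the Leibniz rule and integrated along the line $\im z=1/t$. The argument needs less decay of $V$, and it allows singularities in $L^1_{loc}$ for $d=3$ and in $L^{d/4}_{loc}$ for $d\ge5$. An appendix shows that the compactness hypothesis of the original statement is not sufficient by itself when $d\ge9$.
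\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behaviour of $e^{-itH}$ for
$$H=H_0+V(x),\qquad H_0=(-\Delta)^2,$$
acting in $L^2(\R^d)$, where $d=3$ or $d\ge5$ and $V$ is a real potential.

For $-\Delta+V$, Jensen and Kato \cite{JK} derived decay in weighted $L^2$ spaces from an expansion of the resolvent at zero; see also \cite{J,MM,JN}. Feng, Soffer and Yao \cite{FSY} carried this method over to $H$. They expand the resolvent separately for $d=3$, for odd $d\ge5$ and for even $d\ge6$. They combine the expansions with high energy bounds and a limiting absorption principle, and then estimate the Fourier transform of the spectral density. For bounded potentials, the hypotheses were later relaxed by Feng, Soffer, Wu and Yao \cite{FSWY} when $d\ge5$, and by Goldberg and Green \cite{GG} when $d=3$, again through expansions. For $5\le d\le7$, weighted decay also follows from the $L^1\to L^\infty$ estimate of Erdo\u{g}an, Goldberg and Green \cite{EGG}, which rests on an operator-valued Wiener theorem. Our aim is a direct proof that covers all these dimensions together.

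We keep the notion of a \emph{regular point} from \cite{FSY}. For $d\ge5$, zero is regular if it is neither an eigenvalue nor a resonance. A resonance is a distributional solution $u\notin L^2$ of $(\Delta^2+V)u=0$ that lies in $L^2_{-s}$ for all $s>4-d/2$; by definition there is none if $d\ge9$. For $d=3$, let $v=|V|^{1/2}\not\equiv0$, let $Q$ be the orthogonal projection onto $\{v\}^\perp$, and let $G_0$ denote both $-|x|/8\pi$ and convolution with this function. Zero is regular if $Q(\sgn V+vG_0v)Q$ is invertible on $QL^2$, where $\sgn0=1$.

\begin{theorem}\label{main}
Let $H=(-\Delta)^2+V$ with $V$ real. Suppose that $H$ has no positive eigenvalues and that zero is a regular point.

(i) If $d=3$, $\la x\ra^2V\in L^1$ and $\sigma>5/2$, then
\begin{equation}\label{JK3}
\|e^{-itH}P_{ac}u\|_{L^2_{-\sigma}}\le C\la t\ra^{-5/4}\|u\|_{L^2_\sigma},\qquad t\in\R.
\end{equation}

(ii) If $d\ge5$, $V\in L^1\cap L^{d/4}$ and $\sigma>d/2$, then
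\begin{equation}\label{JKd}
\|e^{-itH}P_{ac}u\|_{L^2_{-\sigma}}\le C\la t\ra^{-d/4}\|u\|_{L^2_\sigma},\qquad t\in\R.
\end{equation}
Here $P_{ac}$ is the projection onto the absolutely continuous subspace of $H$, and $C=C(d,\sigma,V)$.
\end{theorem}

\begin{remark}\label{compare}\upshape
We compare this with \cite[Theorem 1.1]{FSY}. There $V=O(|x|^{-\beta})$ at infinity, with $\beta>25/2$ for $d=3$, $\beta>d$ for odd $d\ge5$, and $\beta>d+4$, $\sigma>d/2+2$ for even $d\ge6$. Here $\beta>5$ suffices for $d=3$, and $\beta>d$, $\sigma>d/2$ suffice for every $d\ge5$.

The only local hypothesis stated in \cite{FSY} is that $V:\cH^2_0\to\cH^{-2}_\beta$ is compact. For $d=3$ we allow every locally integrable $V$, so nothing is lost. For $d\ge5$ we allow $L^{d/4}_{loc}$, the largest Lebesgue class that guarantees this compactness. This is more restrictive than compactness itself, but some restriction is unavoidable. The high energy argument in \cite[Subsection 2.3]{FSY} uses that $V$ maps $L^2_{-\sigma}$ into $L^2_\sigma$, that is, that $V$ is bounded. Moreover, Proposition \ref{counter} shows that \emph{with compactness alone the statement is false for every $d\ge9$}. Whether compactness alone suffices for $5\le d\le8$ is not decided here. Step 2 in the proof of that proposition also shows that $C$ cannot in general depend on $d$ only, as stated in \cite{FSY}.
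\end{remark}

Let $\gamma$ be the decay rate, $5/4$ or $d/4$, and put $k=\lfloor\gamma\rfloor+1$. The theorem follows from the single estimate
\begin{equation}\label{goal}
\|\la x\ra^{-\sigma}R(H;z)^{k+1}P_{ac}\la x\ra^{-\sigma}\|\lesssim|z|^{\gamma-1-k},\qquad \im z>0,
\end{equation}
by integration over $\im z=1/t$. For $H_0$ with $d\ge5$, this estimate is a matter of scaling. Interpolation controls the lower derivatives of the resolvent, and the Leibniz rule then passes the estimate to $H$. For $d=3$ the same argument applies once $H_0$ is replaced by the point interaction $H_0+\delta_0$. Thus we need no expansion of the perturbed resolvent, no energy cutoff for $H$, no logarithms and no distinction between odd and even $d$.

Several ingredients come from earlier work. Bony and H\"afner \cite{BH} and Bouclet and Burq \cite{BB} use bounds on powers of the resolvent in place of expansions, obtaining them by Mourre theory. Integration at height $1/t$ is a standard device of Laplace inversion. Passing to a reference operator without a threshold resonance is the idea behind Boussa\"id and Comech \cite{BC}. The cancellation \eqref{cancel} is the one used in \cite{GG}. Inequality \eqref{Sob} is a known uniform Sobolev inequality \cite{KRS,SYY}, which we reprove by interpolation in the manner of Tomas. The treatment of positive energies is a variant of Agmon's \cite{Ag}.

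Section 2 contains the resolvent estimates and Section 3 the proof of Theorem \ref{main}. The Appendix is not used in that proof.

\smallskip
\textbf{Notations.} We write $R(H;z)=(H-z)^{-1}$, $\C^+=\{\im z>0\}$ and $\la x\ra=(1+|x|^2)^{1/2}$. The space $\cH^s_\sigma$ has norm $\|\la x\ra^\sigma\la i\nabla\ra^su\|_{L^2}$, with $L^2_\sigma=\cH^0_\sigma$ and $\cH^s=\cH^s_0$. For $z\in\C^+$ we put $z=\mu^4$ with $0<\arg\mu<\pi/4$. Constants implied by $\lesssim$ are independent of $z$, $t$, $x$ and $y$.

\section{The resolvent $R(H;z)$}

Put $w=\la x\ra^{-\sigma}$ and $\rho=|V|+w^2$. Define a reference operator $H_*\ge0$ and a finite measure $\nu$ by
$$
H_*=H_0,\quad d\nu=\rho\,dx\quad(d\ge5);\qquad
H_*=H_0+\delta_0,\quad d\nu=\rho\,dx+\delta_0\quad(d=3).
$$
Here $H_0+\delta_0$ is the operator of the form $\|\Delta u\|^2+|u(0)|^2$ on $\cH^2$. Our hypotheses give $\rho\in L^1\cap L^{d/4}$ for $d\ge5$, and $\int\la x\ra^2d\nu<\infty$ for $d=3$.

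Let $T:\cH^2\to L^2(\nu)$ be the map $Tu=u$. It is compact by the Sobolev and Rellich theorems, and $T^*f=f\nu\in\cH^{-2}$. Let $U=V/\rho$, except that $U(0)=-1$ when $d=3$. Then $|U|\le1$ and
$$H=H_*+T^*UT$$
as forms on $\cH^2$. In particular $H$ is self-adjoint and bounded below, and its negative spectrum is discrete. The operators
$$F(z)=TR(H_*;z)T^*,\qquad A(z)=TR(H;z)T^*\qquad(z\in\C^+)$$
are compact on $L^2(\nu)$ and holomorphic in $z$. The second resolvent identity reads
\begin{equation}\label{res}
A=F-FUA=F-AUF.
\end{equation}
All that we need about $H_*$ is collected in the next statement.

\begin{proposition}\label{free}
Under the hypotheses of Theorem \ref{main}:

(a) $\|F^{(k)}(z)\|\lesssim|z|^{\gamma-1-k}$ for $z\in\C^+$;

(b) $F$ is bounded on $\C^+$, and $\|F(z)\|\to0$ as $z\to\infty$;

(c) $F(i\epsilon)$ has a weak limit $F(0)$ as $\epsilon\downarrow0$, and $1+F(0)U$ is injective.
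\end{proposition}

\subsection{The free resolvent for $d\ge5$}

In these dimensions $d/4<k\le(d-1)/2$.

\begin{lemma}\label{kernel}
For $z\in\C^+$ we have $\|R(H_0;z)^{k+1}\|_{L^1\to L^\infty}\lesssim|z|^{\gamma-1-k}$.
\end{lemma}

\begin{proof}
By scaling it suffices to bound $\int e^{ix\cdot\xi}(|\xi|^4-\mu^4)^{-k-1}d\xi$ for $|\mu|=1$. Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $1$. The part containing $1-\chi(|\xi|)$ converges absolutely, uniformly in $\mu$. In the other part we use polar coordinates and the stationary phase formula \cite[Theorem 1.2.1]{So}
$$\int_{S^{d-1}}e^{iy\cdot\omega}d\omega=\sum_\pm e^{\pm i|y|}a_\pm(|y|),\qquad |a_\pm^{(j)}(s)|\lesssim\la s\ra^{-\frac{d-1}2-j}.$$
This gives the two integrals
$$\int \frac{e^{\pm ir|x|}\,b_\pm(r)}{(r-\mu)^{k+1}}\,dr,\qquad b_\pm(r)=\frac{\chi(r)r^{d-1}a_\pm(r|x|)}{[(r+\mu)(r^2+\mu^2)]^{k+1}}.$$
Every derivative of $b_\pm$ is $O(\la x\ra^{-(d-1)/2})$. Since $k!\,(r-\mu)^{-k-1}=i^{k+1}\int_0^\infty\tau^ke^{i\tau(\mu-r)}d\tau$, each integral is bounded by
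\[\int_0^\infty\tau^k\,|\widehat b_\pm(\tau\mp|x|)|\,d\tau\lesssim\la x\ra^{k-\frac{d-1}2}\le1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{free} for $d\ge5$]
(a) This follows from Lemma \ref{kernel}, because $F^{(k)}=k!\,TR(H_0;z)^{k+1}T^*$ and $\nu$ is finite.

(b) Let $\gamma\le q\le k$ and $1/p-1/p'=1/q$. We claim that
\begin{equation}\label{Sob}
\|R(H_0;z)\|_{L^p\to L^{p'}}\lesssim|z|^{\gamma/q-1}.
\end{equation}
By scaling let $|z|=1$. Taylor's formula at $z+i$ gives
$$R(H_0;z)=\sum_{j=0}^{k-1}(-i)^jR(H_0;z+i)^{j+1}+k(-i)^k\int_0^1s^{k-1}R(H_0;z+is)^{k+1}ds.$$
The terms of the sum have symbols $O(\la\xi\ra^{-4})$, so they map $L^p\subset\cH^{-2}$ into $\cH^2\subset L^{p'}$. For the integral, interpolate between Lemma \ref{kernel} and the $L^2$ bound $s^{-k-1}$. The integrand has norm $O(s^{-2+(k+1)/q})$, which is integrable. This proves \eqref{Sob}.

Now $F(z)$ is unitarily equivalent to $\rho^{1/2}R(H_0;z)\rho^{1/2}$. By H\"older's inequality and \eqref{Sob} with $q=\gamma$, this operator is bounded uniformly in $z$. For the same reason it is the uniform limit of the operators obtained on replacing $\rho$ by $\min(\rho,n)$. These tend to zero as $z\to\infty$, by \eqref{Sob} with $q=k$.

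(c) If $f\in L^2(\nu)$, then $\rho f\in L^1\cap L^{2d/(d+4)}$, and hence $|\xi|^{-2}\widehat{\rho f}\in L^2$. Dominated convergence gives $F(0)f=\Delta^{-2}(\rho f)$. Suppose that $u+F(0)Uu=0$. Then $u=-\Delta^{-2}(Vu)$, so $(\Delta^2+V)u=0$ and $\Delta u\in L^2$. By the Hardy-Littlewood-Sobolev inequality, $u\in L^r$ for $\frac d{d-4}<r\le\frac{2d}{d-4}$. If $d\ge9$, this includes $r=2$. If $d\le8$, H\"older's inequality gives $u\in L^2_{-s}$ for all $s>4-d/2$. As zero is regular, $u=0$.
\end{proof}

\subsection{The reference resolvent for $d=3$}

Here $\gamma=5/4$ and $k=2$. The operator $R(H_0;z)$ is convolution with
$$g(x)=\frac{e^{i\mu|x|}-e^{-\mu|x|}}{8\pi\mu^2|x|}=\frac c\mu+h(x),\qquad c=\frac{1+i}{8\pi},\qquad h(x)=|x|\,\varphi(\mu|x|),$$
where $\varphi(s)=(e^{is}-e^{-s}-(1+i)s)/(8\pi s^2)$. The function $\varphi$ is entire and $\varphi(0)=-1/8\pi$. For $0\le\arg s\le\pi/4$ we have $\varphi=O(\la s\ra^{-1})$, and $\varphi^{(j)}=O(\la s\ra^{-2})$ for $j\ge1$.

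\begin{proof}[Proof of Proposition \ref{free} for $d=3$]
The solution of $(H_*-z)u=f$ satisfies $u=g*f-u(0)g$. Put $b=(1+g(0))^{-1}=\mu/(\mu+c)$ and solve for $u(0)$. We find that $F(z)$ is the integral operator on $L^2(\nu)$ with kernel
\begin{equation}\label{K}
\begin{split}
K(x,y)&=g(x-y)-b\,g(x)g(y)\\
&=1+h(x-y)-h(x)-h(y)-b\,(1-h(x))(1-h(y)).
\end{split}
\end{equation}
The singular term $c/\mu$ has cancelled. Note that a kernel which is $O(\la x\ra\la y\ra)$ is Hilbert-Schmidt on $L^2(\nu)$.

(a) Let $D=\mu\partial_\mu$. Since $|\mu+c|\ge|c|$, we have $|b|\lesssim|\mu|$ and $|1-b|\le1$. Together with $Db=b(1-b)$ and the bounds on $\varphi$, this gives
$$|D^jb|\lesssim|\mu|,\quad|D^jh(x)|\lesssim|x|\quad(j=0,1,2),\qquad|\nabla D^jh(x)|\lesssim|\mu||x|\quad(j=1,2).$$
By the last bound and the mean value theorem, applied with $|y|\le|x|$ as symmetry permits,
\begin{equation}\label{cancel}
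|D^jh(x-y)-D^jh(x)-D^jh(y)|\lesssim|\mu||x||y|\qquad(j=1,2).
\end{equation}
Hence $|D^jK|\lesssim|\mu|\la x\ra\la y\ra$ for $j=1,2$. Since $16z^2\partial_z^2=D^2-4D$, we obtain $\|F''(z)\|\lesssim|z|^{-7/4}$.

(b) The second line of \eqref{K} gives $|K|\lesssim\la x\ra\la y\ra$. Since $|g|\lesssim|\mu|^{-1}$, the first line gives $|K|\lesssim|\mu|^{-1}$ for $|\mu|\ge1$.

(c) By dominated convergence, $F(0)$ has the kernel $K_0(x,y)=1+G_0(x-y)-G_0(x)-G_0(y)$, which equals $1$ if $x=0$ or $y=0$. So $u+F(0)Uu=0$ means that, $\nu$-almost everywhere,
$$u(x)=u(0)-\int K_0(x,y)V(y)u(y)\,dy.$$
Taking $x=0$ gives $\int Vu=0$. Therefore $u=c_0-G_0(Vu)$ for some constant $c_0$. The function $f=(\sgn V)vu$ then lies in $QL^2$ and satisfies $(\sgn V+vG_0v)f=c_0v$. As zero is regular, $f=0$. Thus $Vu=0$ and $u$ is constant. Since $V\not\equiv0$, we get $u=0$.
\end{proof}

\subsection{Limiting absorption principle and derivatives of $R(H;z)$}

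From now on the dimension plays no role.

\begin{proposition}\label{pert}
There is $\kappa>0$ such that, for $z\in\C^+$ with $\re z>-2\kappa$,
$$\|A(z)\|\lesssim1,\qquad\|A^{(k)}(z)\|\lesssim|z|^{\gamma-1-k}.$$
\end{proposition}

\begin{proof}
Put $\theta=(k+1-\gamma)/k$. Then $0<\theta<1$, because $1<\gamma<k$.

Step 1: Lower derivatives. The Landau-Kolmogorov inequality states that
$$\|\Phi^{(j)}\|_\infty\lesssim\|\Phi\|_\infty^{1-j/k}\|\Phi^{(k)}\|_\infty^{j/k}$$
for $C^k$ functions $\Phi$ on $[0,\infty)$ with values in a Banach space. Apply it to $\Phi(s)=F(z+is)$. Since $|z+is|\ge|z|$, parts (a) and (b) of Proposition \ref{free} give
\begin{equation}\label{LK}
\|F^{(j)}(z)\|\lesssim|z|^{-j\theta},\qquad 0\le j\le k,\quad z\in\C^+.
\end{equation}
In particular $\|F'(z)\|\lesssim(\im z)^{-\theta}$, so $F(\cdot+i\epsilon)$ converges uniformly as $\epsilon\downarrow0$. Thus $F$ extends to a norm continuous function on $\overline{\C^+}$, with compact values. For $\lambda>0$, \eqref{LK} also gives $F(\lambda+i\epsilon)-F(\lambda)=O(\epsilon)$.

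Step 2: $1+F(z)U$ is injective for $z\in\C^+\cup[0,\infty)$. On $\C^+$ it has the left inverse $1-AU$, by \eqref{res}. The point $z=0$ is covered by Proposition \ref{free}(c).

Let $\lambda>0$ and $u+F(\lambda)Uu=0$. Put $f=-Uu$, so that $u=F(\lambda)f$. Then $\la F(\lambda)f,f\ra=-\la u,Uu\ra$ is real. Hence $\psi_\epsilon=R(H_*;\lambda+i\epsilon)T^*f$ satisfies
$$\|\psi_\epsilon\|_{L^2}^2=\epsilon^{-1}\im\la F(\lambda+i\epsilon)f,f\ra=O(1).$$
Since $(H_*+1)\psi_\epsilon=T^*f+(\lambda+1+i\epsilon)\psi_\epsilon$, the family $\psi_\epsilon$ is bounded in $\cH^2$. A weak limit $\psi$ satisfies $T\psi=u$ and $(H_*-\lambda)\psi=T^*f=-T^*UT\psi$, that is, $H\psi=\lambda\psi$. There are no positive eigenvalues, so $\psi=0$ and $u=0$.

Step 3: The Leibniz rule. By the Fredholm alternative, $1+FU$ is invertible on $\C^+\cup[0,\infty)$. By continuity it is also invertible on some interval $[-2\kappa,0]$. The inverse is continuous and tends to $1$ at infinity, so it is bounded on $\{\im z\ge0,\ \re z\ge-2\kappa\}$. Hence $A=(1+FU)^{-1}F$ is bounded there. Its $k$-th derivative is a finite sum of products of bounded factors and of derivatives $F^{(j_1)},\dots,F^{(j_m)}$ with $j_1+\dots+j_m=k$. By \eqref{LK}, each product is $O(|z|^{-k\theta})=O(|z|^{\gamma-1-k})$.
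\end{proof}

\section{Jensen-Kato type decay estimate for $e^{-itH}$}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Multiplication by $w$ is a contraction from $L^2(\nu)$ to $L^2(\R^d)$. So both bounds of Proposition \ref{pert} hold with $wR(H;z)w$ in place of $A(z)$.

By the first bound and Stone's formula, the spectral measure of each $wf$, $f\in L^2$, has a bounded density on $(-2\kappa,\infty)$. These vectors are dense, so $H$ is purely absolutely continuous on that interval. As the negative spectrum is discrete, $P_{ac}=1_{[0,\infty)}(H)$, and the rest of the spectrum is a compact subset of $(-\infty,-2\kappa]$. The spectral theorem now gives
\begin{align*}
\|R(H;z)^{k+1}(1-P_{ac})\|&\lesssim\la z\ra^{-k-1}&&\text{if }\re z>-\kappa,\\
\|R(H;z)^{k+1}P_{ac}\|&\lesssim\la z\ra^{-k-1}&&\text{if }\re z\le-\kappa.
\end{align*}
Together with the second bound of Proposition \ref{pert}, this proves \eqref{goal} on all of $\C^+$.

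Let $t>0$. By the residue theorem and the spectral theorem,
$$e^{-itH}=\frac{k!}{2\pi i\,(it)^k}\int_{\im z=1/t}e^{-itz}R(H;z)^{k+1}dz$$
in the weak sense. On this line $|e^{-itz}|=e$. Since $k>\gamma$, \eqref{goal} yields
$$\|we^{-itH}P_{ac}w\|\lesssim t^{-k}\int_\R|\lambda+i/t|^{\gamma-1-k}d\lambda=Ct^{-\gamma}.$$
Negative times follow by taking adjoints, and for $|t|\le1$ the norm is at most $1$. This proves \eqref{JK3} and \eqref{JKd}.
\end{proof}

\section{Appendix: compactness of $V$ is not sufficient}

We justify the claim made in Remark \ref{compare}. Weights concentrated near a lattice are a known source of counterexamples for spherical averages of Fourier transforms \cite{IR,LR}. Defining a potential by dividing by the intended eigenfunction goes back to von Neumann and Wigner; see also \cite{BoCu}.

\begin{proposition}\label{counter}
Let $d\ge9$ and $\sigma>d/2$. There is a real $V\in L^1$, supported in the unit ball and compact from $\cH^2_0$ to $\cH^{-2}_\beta$ for every $\beta$, such that $H$ has no eigenvalues and zero is regular, but \eqref{JKd} fails.
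\end{proposition}

\begin{proof}
Let $\mathcal X\subset L^1$ be the closure of the bounded real functions supported in the unit ball, in the scale-invariant Kato norm
$$\|V\|_K=\sup_x\int|V(y)||x-y|^{4-d}dy.$$
Schur's test gives $\int|V||u|^2\lesssim\|V\|_K\|\Delta u\|^2$. So every $V\in\mathcal X$ has the required compactness, and $R_V(z)=R(H_0+V;z)$ is continuous in $V$ for fixed $z\in\C^+$. Put
$$M_n(V)=\sup_{z\in\C^+,\,|z|\le n}\|wR_V(z)w\|,\qquad M(V)=\sup_nM_n(V).$$
It suffices to find $V\in\mathcal X$ with $M_n(V)<\infty$ for all $n$ and $M(V)=\infty$. Indeed, the first property makes $H$ purely absolutely continuous, so zero is regular as $d\ge9$. If \eqref{JKd} held, then $wR_V(z)w=i\int_0^\infty e^{itz}we^{-itH}w\,dt$ would be bounded, contrary to the second property.

\smallskip
Step 1: \emph{Every bounded $V_0\in\mathcal X$ is a limit of bounded $V_N\in\mathcal X$ with $M(V_N)\to\infty$.}

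Let $N$ be a large integer, $\varepsilon=N^{-1/20}$, $\lambda=N^4-\varepsilon N^2$ and $\Sigma=\{m\in\Z^d:|m|=N\}$. Fix an even function $0\le\eta\in C_c^\infty(\{|x|<1/2\})$ of integral $1$, and put
$$p(x)=(2\pi N)^d\sum_{j\in2\pi\Z^d}\eta(N(x-j))=\sum_{m\in\Z^d}\widehat\eta(m/N)e^{im\cdot x}.$$
Then $p$ is supported in the $\frac1{2N}$-neighbourhood $E$ of $2\pi\Z^d$. For $m\in\Sigma$ and $x\in E$, both $\widehat\eta(m/N)$ and $\cos(m\cdot x)$ are at least $1/2$.

For $d\ge5$, the number of $m\in\Z^d$ with $|m|^2=n\ge1$ is comparable to $n^{d/2-1}$ (Hardy; see \cite[Chapter 12]{Gr}). Off $\Sigma$ we have $||m|^4-\lambda|\ge\frac12||m|^2-N^2|(|m|^2+N^2)$. Hence
\begin{equation}\label{shell}
\#\Sigma\asymp N^{d-2},\qquad\sum_{m\notin\Sigma}\frac{|\widehat\eta(m/N)|}{||m|^4-\lambda|}\lesssim N^{d-4}\log N.
\end{equation}

Fix a large $L$ and a function $\phi\asymp\la x\ra^{-L}$ with $\widehat\phi$ supported in the unit ball; for example, convolve $\la x\ra^{-L}$ with a nonnegative band-limited Schwartz function. With $\ell=N\varepsilon^{-2}$, define
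$$u(x)=\sum_m\widehat\eta(m/N)e^{im\cdot x}\big(a_m(-i\nabla)\phi\big)(x/\ell),\qquad a_m(\xi)=(|m+\xi/\ell|^4-\lambda)^{-1}.$$
Since $||m|^4-\lambda|\gtrsim\varepsilon\la m\ra^3/N$ for all $m$, the function $a_m(\xi)/a_m(0)-1$ and all its derivatives are $O(\varepsilon)$ on $|\xi|\le2$, uniformly in $m$. After multiplication by a cutoff, it is the symbol of a convolution kernel of size $O(\varepsilon\la x\ra^{-L-d-1})$. Therefore $a_m(-i\nabla)\phi=a_m(0)\phi\,(1+O(\varepsilon))$ pointwise.

The function $u$ is real and solves $(\Delta^2-\lambda)u=f$, where $f=p\,\phi(\cdot/\ell)$. On $\Sigma$ we have $a_m(0)=(\varepsilon N^2)^{-1}$. So \eqref{shell} gives, for large $N$,
$$|u|\lesssim\varepsilon^{-1}N^{d-4}\phi(\cdot/\ell)\ \text{ on }\R^d,\qquad u\gtrsim\varepsilon^{-1}N^{d-4}\phi(\cdot/\ell)\ \text{ on }E.$$
Let $W=-f/u$ on $E\cap\{|x|\le N\varepsilon^{-3}\}$, and $W=0$ elsewhere. Then $|W|\lesssim\varepsilon N^4$. Treating the nearest ball of $E$ separately from the others, and using $d\ge9$, we get
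$$\|W\|_K\lesssim\varepsilon N^4\big(N^{-4}+N^{-d}(N\varepsilon^{-3})^4\big)=\varepsilon+\varepsilon^{-11}N^{8-d}\to0.$$

Now rescale by $\Lambda=N\varepsilon^{-4}$, setting
$$u_N(x)=u(\Lambda x),\qquad V_N(x)=\Lambda^4W(\Lambda x)+1_{\{|x|>\varepsilon\}}V_0(x).$$
Then $V_N\to V_0$ in $\mathcal X$. The error $r_N=(\Delta^2+V_N-\Lambda^4\lambda)u_N$ vanishes for $|x|\le\varepsilon$, and is $O(N^{d+5}(|x|/\varepsilon^2)^{-L})$ elsewhere. Thus $\|r_N\|_{L^2_\sigma}\lesssim N^{d+5}\varepsilon^L$, provided $L>\sigma+d/2$. On the other hand $u_N\gtrsim1$ for $|x|\le N^{-3}$. Letting $\tau\downarrow0$ in $u_N=R_{V_N}(\Lambda^4\lambda+i\tau)(r_N-i\tau u_N)$, we obtain
$$M(V_N)\ge\frac{\|wu_N\|_{L^2}}{\|r_N\|_{L^2_\sigma}}\gtrsim N^{L/20-5d/2-5}.$$
This tends to infinity if $L$ is large.

\smallskip
Let $\mathcal G$ be the set of bounded $V\in\mathcal X$ with $M(V)<\infty$. By \eqref{Sob} it contains $0$.

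\smallskip
Step 2: \emph{For each $n\ge1$, every neighbourhood of a point $V_0\in\mathcal G$ contains some $V\in\mathcal G$ with $M(V)>n$.}

For bounded $V,V'\in\mathcal X$, the resolvent identity gives
$$\big|\,\|wR_V(z)w\|^{-1}-\|wR_{V'}(z)w\|^{-1}\big|\le\|w^{-2}(V-V')\|_\infty.$$
So $1/M$ is continuous on the segment from $V_0$ to $V_N$. If $M(V_0)>n$ there is nothing to prove. Otherwise, for large $N$, Step 1 shows that this short segment contains a point where $M=n+1$.

\smallskip
Step 3: \emph{For each $n$, $M_n$ is finite on a neighbourhood in $\mathcal X$ of each $V_0\in\mathcal G$.}

With $J=(\Delta^2+1)^{-1}$ and $B=z+1-V_0$, we have
$$R_{V_0}(z)=J+JBJ+JBR_{V_0}(z)BJ.$$
Hence $R_{V_0}(z):\cH^{-2}_\sigma\to\cH^2_{-\sigma}$ is uniformly bounded for $z\in\C^+$, $|z|\le n$. The norm of $V-V_0:\cH^2_{-\sigma}\to\cH^{-2}_\sigma$ is $O(\|V-V_0\|_K)$, so a Neumann series proves the claim.

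\smallskip
Finally, $M$ is lower semicontinuous on $\mathcal X$. By Steps 2 and 3, each set $\{M>n\}\cap\{M_n<\infty\}$ contains a dense open subset of the complete metric space $\overline{\mathcal G}$. By Baire's theorem, some $V$ belongs to all of these sets.
\end{proof}

\end{document}
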